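\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\CD}{C_{\mathrm D}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{The continuum limit of graph Laplacians on doubling measures}
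\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Continuum limits of graph Laplacians are usually derived from the flatness of the data at small scales. We show that Gaussian weights require no flatness. Consider $n$ i.i.d.~samples from a compactly supported, nonatomic, doubling measure $\mu$ on $\R^D$. The Gaussian graph Laplacian, normalized by the degrees and symmetrized, converges to the Laplacian of the Sobolev space $H^1(\mu)$, provided that the bandwidth $h$ goes to zero and that balls of radius $h$ have mass at least $C\log(n)/n$. Resolvents always converge, and eigenvalues converge whenever the limit has discrete spectrum. No density, dimension, rectifiability or Poincar\'e inequality is assumed. Among the profiles we consider, only the Gaussian has this property, and the doubling condition cannot be dropped. On Ahlfors regular rectifiable sets, the method also applies to averages over balls. This proves the spectral convergence on Riemannian polyhedra anticipated by Burago, Ivanov and Kurylev.
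\end{abstract}
\maketitle

\section{Introduction}

\subsection{Continuum limits of graph Laplacians}

A graph Laplacian can be built from any point cloud, but the theorems that explain what it computes concern very special ones. In most of them, the points are drawn from a manifold. A small ball then resembles a Euclidean ball, a Taylor expansion replaces the kernel by its second moment, and a Laplace operator appears. Each step can fail for a singular distribution. The second moment may oscillate forever as the bandwidth decreases. The first moment need not be small, so that the graph Laplacian of a smooth function may blow up. Finally, sets of measure zero may impose transmission conditions which no local expansion detects. This paper addresses the resulting question: does a graph Laplacian have a continuum limit when the data have no prescribed geometry, and if so, which one?

Let $\mu$ be a probability measure on $\R^D$ with compact support $\X$, and let $X_1,X_2,\dots$ be i.i.d.~with law $\mu$. Given a profile $\eta:[0,\infty)\to[0,\infty)$ and a bandwidth $h>0$, set $\eta_{ik}=\eta(|X_i-X_k|/h)$ and $q_i=\sum_{k=1}^n\eta_{ik}$. We study the matrix
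\begin{equation}\label{eq:graph}
(\cL_nu)_i=\frac1{h^2}\sum_{k=1}^n\eta_{ik}\Big(\frac1{q_i}+\frac1{q_k}\Big)(u_i-u_k),\qquad u\in\R^n.
\end{equation}
Its population version is the self-adjoint operator $L_h$ on $L^2(\mu)$ with quadratic form
\begin{equation}\label{eq:population}
\frac1{h^2}\iint\frac{\eta(|x-y|/h)}{q_h(x)}\,|u(x)-u(y)|^2\dd\mu(x)\dd\mu(y),
\end{equation}
where $q_h(x)=\int\eta(|x-y|/h)\dd\mu(y)$. This is the normalization of the Korevaar--Schoen energy on a metric measure space, and of the symmetrized mean value operators of \cite{DT24}.

\subsection{The Laplacian of a doubling measure}

Our standing assumption is the following:
\begin{equation}\label{eq:D}\tag{D}
\mu\text{ has no atoms, and }\mu(B(x,2r))\leq\CD\,\mu(B(x,r))\text{ for all }x\in\X,\ r>0.
\end{equation}
It is satisfied by the volume measure of any finite union of compact Lipschitz submanifolds of the same dimension, however they intersect. It also allows for many fractals, and for measures having no dimension.

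The candidate for the limit comes from the theory of Sobolev spaces with respect to a measure \cite{BBS97,Zhi00}. Let $\cG$ be the closure of $\{(f,\nabla f):f\in C^1(\R^D)\}$ in $L^2(\mu)\times L^2(\mu;\R^D)$, and let $H^1(\mu)$ be its projection on the first factor. A function may have several gradients, and one selects the smallest. More generally, let $G$ be a Borel field of symmetric matrices whose eigenvalues lie in a compact subset of $(0,\infty)$. We define
\begin{equation}\label{eq:energy}
\cE_G(u)=\min\Big\{\int G\xi\cdot\xi\dd\mu:\ (u,\xi)\in\cG\Big\},
\end{equation}
with $\cE_G(u)=\infty$ if $u\notin H^1(\mu)$. This is a closed, densely defined quadratic form. For $G=I$, we call $-\Delta_\mu$ the associated operator on $L^2(\mu)$. The form $\cE_I$ is the Cheeger energy of $(\R^D,|\cdot|,\mu)$, see \cite{LPR21}, although we will not use this fact.

We say that $\mu$ has \emph{discrete spectrum} if $H^1(\mu)$ embeds compactly in $L^2(\mu)$. For the unions of manifolds above, this follows from Rellich's theorem on each piece. We write $\lambda_0(L)\leq\lambda_1(L)\leq\cdots$ for the min-max values of a nonnegative self-adjoint operator $L$.

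Vectors $u_n\in\R^n$ are said to converge to $u\in L^2(\mu)$ if, for every continuous $f$,
\[
\frac1n\sum_{i=1}^n|u_{n,i}-f(X_i)|^2\longrightarrow\int|u-f|^2\dd\mu .
\]
Convergence of functions is understood in $L^2(\mu)$.

\begin{definition}\label{def:conv}
A sequence of operators $M_n$ converges to $M$ if the following holds.
\begin{enumerate}
\item For every continuous $f$, $(1+M_n)^{-1}f\to(1+M)^{-1}f$. When $M_n$ is a matrix, $f$ is restricted to the sample.
\item If $\mu$ has discrete spectrum, then $\lambda_\ell(M_n)\to\lambda_\ell(M)$ for every $\ell$. Moreover, any sequence of associated normalized eigenvectors has a subsequence converging to an eigenfunction of $M$ for $\lambda_\ell(M)$.
\end{enumerate}
\end{definition}

\subsection{Main theorems}

Let $v_\mu(h)=\inf_{x\in\X}\mu(B(x,h))$. We consider bandwidths $h=h_n$ such that
\begin{equation}\label{eq:bandwidth}
h_n\to0\qquad\text{and}\qquad nv_\mu(h_n)\geq C_1\log n .
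\end{equation}

\begin{theorem}\label{thm:main}
Let $\eta(t)=e^{-t^2/2}$ and let $\mu$ satisfy \eqref{eq:D}. Then $L_h$ converges to $-\Delta_\mu$ as $h\to0$. Furthermore, there is a constant $C_1$, depending only on $\CD$, such that under \eqref{eq:bandwidth} the matrices $\cL_n$ converge to $-\Delta_\mu$ almost surely.
\end{theorem}

Thus the graph finds the tangent directions and the transmission conditions of $\mu$ by itself, and no constant depending on the dimension appears in the limit. On a manifold, \eqref{eq:bandwidth} has the order of the connectivity threshold of the neighborhood graph.

The next theorem explains the role of the hypotheses. We call a profile \emph{admissible} if it is continuous and nonincreasing, if $\eta(0)>0$, and if for some $C_\eta$,
\begin{equation}\label{eq:Theta}
\Theta(t):=\int_t^\infty s\eta(s)\dd s\leq C_\eta\,\eta(t)\qquad\text{for all }t\geq0 .
\end{equation}
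Condition \eqref{eq:Theta} is automatic for nonincreasing profiles with compact support. Define
\[
\sigma_h(x)=\frac{\int\Theta(|x-y|/h)\dd\mu(y)}{\int\eta(|x-y|/h)\dd\mu(y)} .
\]

\begin{theorem}\label{thm:profiles}
Let $\eta$ be admissible.
\begin{enumerate}
\item Let $\mu$ satisfy \eqref{eq:D}, let $h_n\to0$, and assume that $\sigma_{h_n}\to\sigma$ in $\mu$-measure. Then $L_{h_n}$ converges to the operator on $L^2(\mu)$ associated with $\cE_{\sigma I}$. Under \eqref{eq:bandwidth}, with $C_1=C_1(\CD,\eta)$, so does $\cL_n$ almost surely.
\item Assume that $\eta$ is not of the form $\alpha e^{-\beta t^2}$. Then there is a measure on $\R^2$ satisfying \eqref{eq:D}, with discrete spectrum, such that for every $\ell\geq1$ the eigenvalue $\lambda_\ell(L_h)$ has no limit as $h\to0$.
\item Let $\eta(t)=e^{-t^2/2}$. There is an absolutely continuous measure on $[0,1]$, with discrete spectrum, such that $\liminf_{h\to0}\lambda_1(L_h)=0<\lambda_1(-\Delta_\mu)$.
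\end{enumerate}
\end{theorem}

For the Gaussian profile, $\Theta=\eta$ and $\sigma_h=1$. Theorem \ref{thm:main} is therefore a case of the first item. The third item shows that it fails without the doubling condition.

By the second item, other profiles require some geometry. Rectifiability is enough, and we state the result for the most common construction. Given a metric $\rho$ on $\X$, the metric-measure Laplacian of Burago, Ivanov and Kurylev \cite{BIK19} is
\[
\Delta^h_{\rho,\mu}u(x)=\frac1{h^2\mu(B_\rho(x,h))}\int_{B_\rho(x,h)}(u(x)-u(y))\dd\mu(y).
\]
If $\mu_n$ is the empirical measure, $\Delta^h_{\rho,\mu_n}$ is the random walk Laplacian of the neighborhood graph.

\begin{theorem}\label{thm:balls}
Let $\X$ be countably $d$-rectifiable, $d\geq1$, with $\mu(B(x,r))\asymp r^d$ for $x\in\X$ and $r\leq1$. Let $\rho$ be bi-Lipschitz equivalent to the Euclidean distance on $\X$. Assume that there is a Borel field of matrices $A$, with $A$ and $A^{-1}$ bounded, such that for $\mu$-almost all $x$,
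\[
\rho(x,y)=|A(x)(y-x)|+o(|y-x|)\qquad\text{as }y\to x\text{ in }\X .
\]
Let $p(x)=\lim_{h\to0}h^{-d}\mu(B_\rho(x,h))$. Then $\Delta^h_{\rho,\mu}$ converges as $h\to0$ to the operator on $L^2(p\mu)$ associated with $\cE_G$, where
\[
G=\frac{p}{2(d+2)}\,(A^\top A)^{-1}.
\]
Under \eqref{eq:bandwidth} with $C_1$ large enough, so does $\Delta^{h_n}_{\rho,\mu_n}$ almost surely.
\end{theorem}

Burago, Ivanov and Kurylev describe as plausible the convergence of their spectra, on piecewise Riemannian polyhedra, to that of the Laplacian with Kirchhoff conditions \cite{BIK19}. Theorem \ref{thm:balls} confirms this.

\begin{corollary}\label{cor:polyhedra}
Let $\X$ be a finite connected simplicial complex of pure dimension $d\geq1$, whose closed simplices carry compatible Riemannian metrics $g$. Let $\rho$ be the length metric and $\mu$ the normalized volume. Let $\Lambda_\ell$ be the eigenvalues of the form $\int|\mathrm du|_g^2\dd\mu$ on the space of functions which are $H^1$ on each $d$-simplex and whose traces agree on $(d-1)$-faces. Then, for every $\ell$,
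\[
\lim_{h\to0}\lambda_\ell(\Delta^h_{\rho,\mu})=\frac{\Lambda_\ell}{2(d+2)} .
\]
\end{corollary}

The proofs never evaluate the graph Laplacian of a smooth function. All errors are measured by duality, against vector fields $b$ such that the divergence of $b\mu$ has a density in $L^2(\mu)$. Along these fields one can integrate by parts at scale $h$. Since the gradient of $\Theta(|z|)$ is $-z\eta(|z|)$, this shows that in the directions that matter the kernel is asymptotically centered, with variance $\sigma_h$. The other directions, where the moments may oscillate, are eliminated by the minimum in \eqref{eq:energy}.

The main difficulty is the lower bound on the energy. Sampling and singularities distort the kernel on a set of small measure. Without a Poincar\'e inequality, we have no means of preventing the energy from concentrating there. We use two interpolants. The first one has a gradient bounded in $L^2(\mu)$, with a crude constant. The second one is a truncated correction of size $O(h)$. Its gradient vanishes in the limit when tested against $b$, and this identity yields the sharp constant.

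\begin{remark}
Our results give no rate of convergence. They concern the scaling $h^{-2}$ only: if $\cE_I$ vanishes identically, as happens for many fractals, the limit is the zero operator. Outside the rectifiable case, we make no claim about normalizations other than \eqref{eq:graph}.
\end{remark}

\subsection{Related work}

On manifolds and Euclidean domains, spectral convergence goes back to \cite{BN06}. Variational proofs were given in \cite{BIK14,GTS18}, and rates in \cite{GTGHS20,CGT22}, among others. Dias and Tewodrose \cite{DT24} treat symmetrized mean value operators on manifolds with boundary. See also \cite{Fin26} for Finsler manifolds.

Less is known in the presence of singularities. Belkin, Que, Wang and Zhou \cite{BQWZ12} describe the pointwise blow-up of graph Laplacians near edges and intersections, and Dias \cite{Dia26} studies $L^p$ convergence on completions of manifolds. Spectral convergence is known on noncollapsed Ricci limit spaces \cite{Ina25}, and on certain unions of intersecting manifolds \cite{BS25}. The latter work allows for pieces of different dimensions, which are not covered by \eqref{eq:D}. In each of these results, the space is flat at almost every point. On more general metric measure spaces, $\Gamma$-limits of energies such as \eqref{eq:population} are constructed along subsequences \cite{Stu98,AB25}. Pointwise limits are identified under a Poincar\'e inequality together with Euclidean tangents \cite{Gor22}. To our knowledge, no earlier result gives a continuum limit under a doubling condition alone.

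Several of our tools come from earlier work. Interpolation with the kernel $\Theta$ is used on manifolds in \cite{BIK14,GTGHS20}. The invariance of blow-ups of a measure along its tangent space is due to Fragal\`a and Mantegazza \cite{FM99}; Proposition \ref{prop:invariance} is an averaged form of it. Matching a sample with a reweighted version of $\mu$, cell by cell, is a technique from \cite{CGT22}, carried out on metric spaces in \cite[Section 2]{Div26}. The example of Appendix \ref{sec:diamond} is a variant of the Laakso and Lang--Plaut graphs \cite{LP01}.

\subsection{Organization of the article}

Tangent vector fields are studied in Section \ref{sec:tangent}. Section \ref{sec:energy} contains the deterministic lower and upper bounds on nonlocal energies. Section \ref{sec:sampling} turns a sample into a partition of $\X$. The convergence results are proved in Section \ref{sec:proof}, and the two counterexamples are given in the appendices.

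\section{Tangent vector fields of doubling measures}\label{sec:tangent}

Until the end of Section \ref{sec:proof}, $\mu$ satisfies \eqref{eq:D}. The letters $c$ and $C$ denote positive constants which do not depend on $h$ or $n$. For $x,y\in\X$, we write
\[
Z=\frac{y-x}h,\qquad V_h(x)=\mu(B(x,h)),\qquad \mathrm d\nu_h(x,y)=\frac{\mathrm d\mu(x)\dd\mu(y)}{V_h(x)} .
\]

\begin{lemma}\label{lem:marginals}
For every $s\geq0$, both marginals of $(1+|Z|)^se^{-|Z|}\nu_h$ are bounded by $C_s\mu$.

Furthermore, let $|F_j|\leq Ce^{-|Z|}$, with $h=h_j$. Assume that there are sets $B_j$ with $\mu(B_j)\to0$ and $\sup_{x,y\notin B_j}|F_j(x,y)|\to0$. Then $\iint|F_j|\dd\nu_{h_j}\to0$.
\end{lemma}

\begin{proof}
Let $\kappa=\log_2\CD$. For $t\geq1$, we have $\mu(B(x,th))\leq\CD t^\kappa V_h(x)$. Summing over annuli bounds the first marginal. The bound on the second one follows, since $V_h(y)\leq\CD(1+|Z|)^\kappa V_h(x)$.

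In the last integral, the pairs with $x\in B_j$ or $y\in B_j$ contribute at most $C\mu(B_j)$. The pairs with $|Z|>R$ contribute at most $C/R$. On the remaining pairs, which have bounded $\nu_{h_j}$-measure for fixed $R$, the integrand goes to zero uniformly.
\end{proof}

Let $\cN=\{\xi:(0,\xi)\in\cG\}$ be the space of gradients of zero. Its orthogonal complement $\cT$ in $L^2(\mu;\R^D)$ is the space of \emph{tangent fields}. Let $\cD$ be the space of fields $b\in L^2(\mu;\R^D)$ for which there exists $g\in L^2(\mu)$ with
\begin{equation}\label{eq:div}
\int b\cdot\nabla f\dd\mu=\int gf\dd\mu\qquad\text{for all }f\in C^1(\R^D).
\end{equation}
The following properties are classical \cite{BBS97,Zhi00}. We recall their proofs.

\begin{lemma}\label{lem:tangent}
\leavevmode
\begin{enumerate}
\item $\cT$ is the closure of $\cD$. It is stable under multiplication by bounded Borel functions. In particular, bounded fields are dense in $\cT$.
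\item Let $w_j\in C^1$ with $w_j\to0$ in $L^2(\mu)$ and $\nabla w_j$ bounded in $L^2(\mu)$. Then $\int b\cdot\nabla w_j\dd\mu\to0$ for all $b\in\cT$.
\item The minimizer $\xi$ in \eqref{eq:energy} satisfies $G\xi\in\cT$. For every $(u,\xi)\in\cG$,
\begin{equation}\label{eq:dual}
\cE_G(u)=\sup\Big\{\int(2b\cdot\xi-G^{-1}b\cdot b)\dd\mu:\ b\in\cT\text{ bounded}\Big\}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The space $\cG^\perp$ consists of the pairs $(-g,b)$ satisfying \eqref{eq:div}. Since $\cG=\cG^{\perp\perp}$, we have $\cN=\cD^\perp$. If $(f_k,\nabla f_k)\to(0,\xi)$ and $\varphi\in C^1$, then $(\varphi f_k,\nabla(\varphi f_k))\to(0,\varphi\xi)$. By bounded almost everywhere approximation, $\varphi\cN\subseteq\cN$ for every bounded Borel $\varphi$. The same then holds for $\cT$.

(2) This follows from \eqref{eq:div} when $b\in\cD$, and by density in general.

(3) The minimum is taken over a translate of $\cN$, so the minimizer satisfies $G\xi\perp\cN$. The integral in \eqref{eq:dual} does not change when an element of $\cN$ is added to $\xi$, so we may take $\xi$ to be the minimizer. The integrand is then at most $G\xi\cdot\xi$, with equality for $b=G\xi$. We conclude by the density of bounded fields.
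\end{proof}

The next proposition says that, at small scales, $\mu$ is nearly invariant under translations in tangent directions.

\begin{proposition}\label{prop:invariance}
Let $\theta\in C^1(\R^D)$ with $|\theta(z)|+|\nabla\theta(z)|\leq Ce^{-|z|}$, and let $b\in\cT$. Then
\[
\lim_{h\to0}\int\Big|\frac1{V_h(x)}\int b(x)\cdot\nabla\theta(Z)\dd\mu(y)\Big|\dd\mu(x)=0 .
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:marginals}, the integral is at most $C\|b\|_{L^1(\mu)}$. We may therefore assume that $b\in\cD$. Applying \eqref{eq:div} to $y\mapsto\theta((y-x)/h)$ gives
\[
\int b(y)\cdot\nabla\theta(Z)\dd\mu(y)=h\int g(y)\theta(Z)\dd\mu(y).
\]
The integral in the statement is thus bounded by
\[
C\iint\big(|b(x)-b(y)|+h|g(y)|\big)e^{-|Z|}\dd\nu_h .
\]
By Lemma \ref{lem:marginals}, for any Lipschitz field $\tilde b$, this is at most
\[
C\|b-\tilde b\|_{L^1(\mu)}+Ch\big(\mathrm{Lip}(\tilde b)+\|g\|_{L^1(\mu)}\big).
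\]
We let $h\to0$, and then $\tilde b\to b$.
\end{proof}

\section{Variational convergence of nonlocal energies}\label{sec:energy}

We fix a sequence $h=h_j\to0$ and Borel kernels $K_j$, not necessarily symmetric, such that for some $c_0>0$,
\begin{equation}\label{eq:K}\tag{K}
c_0\one_{|Z|<c_0}\leq V_h(x)K_j(x,y)\leq Ce^{-|Z|}.
\end{equation}
In this section, double integrals are taken with respect to $\mu\otimes\mu$. We define
\[
E_j(u)=h^{-2}\iint K_j(x,y)|u(x)-u(y)|^2 .
\]
The kernels $K_j$ will be compared, in $L^1(\mu\otimes\mu)$ only, with kernels of the following form.

\begin{definition}
A model is a triple $(\eta,A,a)$. Here $\eta$ is an admissible profile, $A$ is a Borel field of invertible matrices taking finitely many values, and $a$ is a Borel function with $c\leq a\leq C$. Its kernel and its matrix are
\[
K^*_j(x,y)=\frac{a(x)\,\eta(|A(x)Z|)}{S_j(x)},\qquad G=a\,(A^\top A)^{-1},
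\]
where $S_j(x)=\int\Theta(|A(x)Z|)\dd\mu(y)$.
\end{definition}

For Theorems \ref{thm:main} and \ref{thm:profiles}, the case $A=I$ is enough. By \eqref{eq:Theta}, we have $\Theta'(t)\leq-t\Theta(t)/C_\eta$. Since also $\eta(t+1)\leq2\Theta(t)$, both $\Theta$ and $\eta$ have Gaussian decay. Hence $S_j\asymp V_h$ and $V_hK_j^*\leq Ce^{-|Z|}$. For a fixed matrix $A$, the function $\theta(z)=\Theta(|Az|)$ is $C^1$, with
\begin{equation}\label{eq:gradtheta}
\nabla\theta(z)=-\eta(|Az|)\,A^\top Az .
\end{equation}

\begin{lemma}[Tangential moments]\label{lem:moments}
Let $b\in\cT$ be bounded, and let $\psi(x,y)=G^{-1}(x)b(x)\cdot Z$. Then $\int K_j^*\psi\dd\mu(y)\to0$ in $L^1(\mu)$, and
\[
\iint K_j^*\psi^2\longrightarrow\int G^{-1}b\cdot b\dd\mu .
\]
\end{lemma}

\begin{proof}
We may restrict $x$ to a set on which $A$ is constant. There, $\psi=a^{-1}Ab\cdot AZ$, and \eqref{eq:gradtheta} gives
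\begin{equation}\label{eq:flux}
K_j^*\psi=-\,b\cdot\nabla\theta(Z)/S_j .
\end{equation}
The first claim follows from Proposition \ref{prop:invariance}. We now apply the same proposition to the functions $\theta(z)(Az)_i$, multiply by the bounded functions $(Ab)_i$, and sum over $i$. We obtain that
\[
\frac1{S_j}\int\Big(\theta(Z)|Ab|^2-\eta(|AZ|)(Ab\cdot AZ)^2\Big)\dd\mu(y)\longrightarrow0\qquad\text{in }L^1(\mu).
\]
The left-hand side equals $|Ab|^2-a\int K_j^*\psi^2\dd\mu(y)$. Since $|Ab|^2/a=G^{-1}b\cdot b$, the second claim follows.
\end{proof}

We next build the first interpolant. A function which is $C^1$ near $\X$ is identified with an element of $C^1(\R^D)$ by means of a cutoff.

\begin{lemma}[Crude interpolation]\label{lem:interpolation}
For every $u\in L^2(\mu)$ and every $j$, there is $v\in C^1$ with
\[
h^{-2}\|u-v\|^2_{L^2(\mu)}+\|\nabla v\|^2_{L^2(\mu)}\leq CE_j(u).
\]
In particular, if $\mu$ has discrete spectrum, any sequence $(u_j)$ such that $\|u_j\|_{L^2(\mu)}$ and $E_j(u_j)$ are bounded is relatively compact in $L^2(\mu)$.
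\end{lemma}

\begin{proof}
Let $\chi\geq0$ be smooth, supported in $B(0,c_0)$ and equal to $1$ on $B(0,c_0/2)$. By doubling, $s(x)=\int\chi(Z)\dd\mu(y)$ is comparable to $V_h(x)$ on $\X$. The function $v(x)=s(x)^{-1}\int\chi(Z)u(y)\dd\mu(y)$ is smooth near $\X$, and
\[
\nabla v(x)=-\frac1{hs(x)}\int\nabla\chi(Z)\,(u(y)-v(x))\dd\mu(y).
\]
We apply the Cauchy--Schwarz inequality first to $v(x)-u(x)$, and then to this formula. For $x\in\X$, this gives
\[
|v(x)-u(x)|^2+h^2|\nabla v(x)|^2\leq\frac C{V_h(x)}\int_{|Z|<c_0}|u(y)-u(x)|^2\dd\mu(y).
\]
It remains to integrate in $x$ and to use \eqref{eq:K}.
\end{proof}

\begin{proposition}[Lower bound]\label{prop:lower}
Assume that $\iint(K_j^*-K_j)_+\to0$ for some model with matrix $G$. If $u_j\to u$ weakly in $L^2(\mu)$, then $\liminf_jE_j(u_j)\geq\cE_G(u)$.
\end{proposition}

\begin{proof}
Passing to a subsequence, we may assume that $E_j(u_j)$ has a finite limit. Let $v_j$ be given by Lemma \ref{lem:interpolation}. Along a further subsequence, $(v_j,\nabla v_j)$ converges weakly to some pair $(u,\xi)$. This pair belongs to $\cG$, which is weakly closed. Define
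\[
\Phi_j(x,y)=\frac{u_j(y)-v_j(x)}h .
\]
As $\int K_j(x,y)\dd\mu(y)\leq C$, Lemma \ref{lem:interpolation} gives
\begin{equation}\label{eq:Phi}
\iint K_j\Phi_j^2\leq C .
\end{equation}
Fix a bounded $b\in\cT$, and let $\psi$ be as in Lemma \ref{lem:moments}. Fix also $M>0$, and a bounded function $\tau\in C^1(\R)$ with $0\leq\tau'\leq1$ and $\tau'=1$ on $[-M,M]$. Below, $o(1)$ refers to $j\to\infty$ with $b$ and $\tau$ fixed.

\medskip
$\bullet$ We first replace $K_j$ by $K_j^*$. Let $t_j(x)=\tau((u_j(x)-v_j(x))/h)$. As $\tau$ is $1$-Lipschitz, we have $|u_j(y)-u_j(x)|/h\geq|\tau(\Phi_j)-t_j(x)|$. The right-hand side is bounded, so that
\begin{align*}
E_j(u_j)&\geq\iint K_j^*\,|\tau(\Phi_j)-t_j|^2-o(1)\\
&\geq2\iint K_j^*\psi\,(\tau(\Phi_j)-t_j)-\iint K_j^*\psi^2-o(1).
\end{align*}
Since $t_j$ is bounded and depends only on $x$, Lemma \ref{lem:moments} yields
\begin{equation}\label{eq:step1}
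E_j(u_j)\geq2\iint K_j^*\psi\,\tau(\Phi_j)-\int G^{-1}b\cdot b\dd\mu-o(1).
\end{equation}

$\bullet$ We now identify the first term. Let $A_0$ be one of the values of $A$. Write $\theta(z)=\Theta(|A_0z|)$ and $S(x)=\int\theta(Z)\dd\mu(y)$. The second interpolant is
\[
w_j(x)=\frac h{S(x)}\int\theta(Z)\,\tau(\Phi_j(x,y))\dd\mu(y).
\]
It is $C^1$ near $\X$ and satisfies $|w_j|\leq h\|\tau\|_\infty$. Differentiating, we find that
\[
\nabla w_j=-\frac1S\int\nabla\theta(Z)\Big(\tau(\Phi_j)-\frac{w_j}h\Big)\dd\mu(y)-\Big(\frac1S\int\theta(Z)\tau'(\Phi_j)\dd\mu(y)\Big)\nabla v_j .
\]
Hence $|\nabla w_j|\leq C\|\tau\|_\infty+|\nabla v_j|$ on $\X$. By Lemma \ref{lem:tangent}, $\int\one_{A=A_0}\,b\cdot\nabla w_j\dd\mu\to0$. In this integral, the term containing the bounded factor $w_j/h$ goes to zero by Proposition \ref{prop:invariance}. We use \eqref{eq:flux} and sum over the values $A_0$ to obtain
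\begin{equation}\label{eq:step2}
\iint K_j^*\psi\,\tau(\Phi_j)=\int r_j\,b\cdot\nabla v_j\dd\mu+o(1),
\end{equation}
where $r_j(x)=S_j(x)^{-1}\int\Theta(|A(x)Z|)\tau'(\Phi_j)\dd\mu(y)\in[0,1]$.

\medskip
$\bullet$ We finally remove the truncation. By \eqref{eq:Theta}, the assumption on $K_j^*$, and \eqref{eq:Phi},
\[
\int(1-r_j)^2\dd\mu\leq C\iint K_j^*\one_{|\Phi_j|>M}\leq C\iint K_j\one_{|\Phi_j|>M}+o(1)\leq\frac C{M^2}+o(1),
\]
where $C$ does not depend on $M$. Recall that $\nabla v_j$ is bounded in $L^2(\mu)$ and converges weakly to $\xi$. Combining \eqref{eq:step1} and \eqref{eq:step2}, we get
\[
\lim_jE_j(u_j)\geq\int(2b\cdot\xi-G^{-1}b\cdot b)\dd\mu-\frac{C\|b\|_\infty}M .
\]
We let $M\to\infty$ and conclude with \eqref{eq:dual}.
\end{proof}

\begin{proposition}[Upper bound]\label{prop:upper}
Assume that $\iint(K_j-K_j^*)_+\to0$ for some model with matrix $G$. For every $u\in L^2(\mu)$, there is a sequence $u_j\to u$ in $L^2(\mu)$ with $\limsup_jE_j(u_j)\leq\cE_G(u)$.
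\end{proposition}

\begin{proof}
For a field $\xi$, let $Q_j(\xi)=\iint K_j^*\,(\xi(x)\cdot Z)^2$. Then $Q_j^{1/2}$ is a seminorm, bounded by $C\|\cdot\|_{L^2(\mu)}$. By Lemma \ref{lem:moments} and the density of bounded fields in $\cT$, we have $Q_j(\xi)\to\int G\xi\cdot\xi\dd\mu$ whenever $G\xi\in\cT$.

Let $f\in C^1(\R^D)$. The pairs with $|Z|>R$ contribute at most $C_f/R$ to $E_j(f)$, by Lemma \ref{lem:marginals}. On the other pairs, $(f(y)-f(x))/h-\nabla f(x)\cdot Z$ goes to zero uniformly. The assumption on $K_j$ then implies that $E_j(f)\leq Q_j(\nabla f)+o(1)$.

We may assume that $u\in H^1(\mu)$. Let $\xi$ be the minimizer in \eqref{eq:energy}, so that $G\xi\in\cT$. Take $f_k\in C^1$ with $(f_k,\nabla f_k)\to(u,\xi)$. Then
\[
\limsup_jE_j(f_k)^{1/2}\leq\cE_G(u)^{1/2}+C\|\nabla f_k-\xi\|_{L^2(\mu)} .
\]
We choose $u_j=f_{k(j)}$, with $k(j)\to\infty$ slowly enough.
\end{proof}

\section{Partitions associated with a random sample}\label{sec:sampling}

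To apply these bounds to a graph, we assign a portion of $\X$ to each observation. The assignment must be correct up to constants everywhere, but it needs to be accurate only outside a set of small measure. This is why a fixed constant suffices in \eqref{eq:bandwidth}.

\begin{lemma}\label{lem:partition}
Let $\delta\in(0,1)$, and assume \eqref{eq:bandwidth} with $C_1=C_1(\CD,\delta)$ large enough. Almost surely, for $n$ large, there is a Borel partition $(U_i)_{1\leq i\leq n}$ of $\X$ with the following properties. Set $T_n=X_i$ and $m_n=1/(n\mu(U_i))$ on $U_i$. Then
\begin{enumerate}
\item $|T_n(x)-x|\leq\delta h_n$ and $1/2\leq m_n(x)\leq2$ for all $x\in\X$;
\item $|T_n(x)-x|/h_n\to0$ and $m_n\to1$ in $\mu$-measure.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the Voronoi partition of a maximal $(\delta h_n/2)$-separated subset of $\X$. Its cells $Q$ have diameter at most $\delta h_n$. By doubling, they have mass at least $cv_\mu(h_n)$, so there are at most $Cn/\log n$ of them. By the Chernoff bound, $\mu_n(Q)/\mu(Q)\in[1/2,2]$ except with probability $2e^{-n\mu(Q)/8}$. If $C_1$ is large, the Borel--Cantelli lemma shows that almost surely this holds for all cells and all large $n$.

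By doubling, each cell can be split into at most $C(\eps)$ Borel sets $P$ of diameter at most $\eps h_n$. We let $\eps=\eps_n\to0$ so slowly that the total number $N_n$ of these sets is $o(n)$. The variable
\[
\Gamma_n=\sum_P|\mu_n(P)-\mu(P)|
\]
has mean at most $\sqrt{N_n/n}$, and it changes by at most $2/n$ when one observation is modified. By McDiarmid's inequality, $\Gamma_n\to0$ almost surely.

Give each observation in $Q$ the mass $\mu(Q)/(n\mu_n(Q))$, and call $\tilde\mu_n$ the resulting measure. Then $\tilde\mu_n(Q)=\mu(Q)$, and $\sum_P|\tilde\mu_n(P)-\mu(P)|\leq2\Gamma_n$. We build sets $U_i$ with $\mu(U_i)=\tilde\mu_n(\{X_i\})$ in two rounds, using that $\mu$ has no atoms. First, a subset of each $P$ of mass $\min(\mu(P),\tilde\mu_n(P))$ is shared among the observations in $P$. Then the rest of each $Q$ is shared among the observations in $Q$.

We have $m_n=\mu_n(Q)/\mu(Q)$ on $Q$, so (1) holds and $\int|m_n-1|\dd\mu\leq\Gamma_n$. The second round involves a mass at most $2\Gamma_n$, and elsewhere $|T_n(x)-x|\leq\eps_nh_n$.
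\end{proof}

\section{Convergence of resolvents and eigenvalues}\label{sec:proof}

Closed nonnegative forms $F_j$ on a Hilbert space, possibly not densely defined, \emph{Mosco converge} to $F$ if the conclusions of Propositions \ref{prop:lower} and \ref{prop:upper} hold for them. The resolvent of $F_j$ is the self-adjoint contraction $R_j$ mapping $f$ to the minimizer of $F_j(u)+\|u-f\|^2$. Mosco convergence implies that $R_j\to R$ strongly \cite[Theorem 2.4.1]{Mos94}.

\begin{lemma}\label{lem:spectral}
Assume \eqref{eq:K}, and assume that $E_j$ Mosco converges to $\cE_G$. Let $c\leq\omega_j\leq C$ with $\omega_j\to\omega$ in measure. Let $M$ be the operator on $L^2(\omega\mu)$ associated with $\cE_G$.
\begin{enumerate}
\item The operators on $L^2(\omega_j\mu)$ associated with $E_j$ converge to $M$.
\item Assume that $j=n$, and that $\omega_n$ and $K_n$ are constant on the sets $U_i$ and $U_i\times U_k$ of Lemma \ref{lem:partition}. Restrict $E_n$ to the functions which are constant on each $U_i$. Then the associated $n\times n$ matrices also converge to $M$.
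\end{enumerate}
\end{lemma}

\begin{proof}
(1) Multiplication by $\omega_j^{\pm1/2}$ preserves strong and weak convergence in $L^2(\mu)$. Hence the forms $F_j(u)=E_j(\omega_j^{-1/2}u)$ Mosco converge to $F(u)=\cE_G(\omega^{-1/2}u)$. Their operators are unitarily equivalent to those of the statement. This gives the convergence of resolvents.

Assume that $\mu$ has discrete spectrum, so that $R$ is compact. Let $f_j\to f$ weakly, possibly along a subsequence. By self-adjointness, $R_jf_j\to Rf$ weakly. Moreover $F_j(R_jf_j)\leq\|f_j\|^2$, so this convergence is strong by Lemma \ref{lem:interpolation}. Since also $Rf_j\to Rf$, we obtain $(R_j-R)f_j\to0$. Thus $\|R_j-R\|\to0$. Norm convergence to a compact operator implies the convergence of the eigenvalues and, along subsequences, of the eigenvectors.

(2) We give $E_n$ the value $\infty$ on functions that are not piecewise constant. This preserves the lower bound. Averaging over the sets $U_i$ does not increase the original energy, by Jensen's inequality. These averaging operators converge strongly to the identity, since the diameters of the sets go to zero. The upper bound is therefore preserved too, and the proof of (1) applies.

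It remains to translate the result in terms of vectors. If $f$ is continuous, its average over $U_i$ differs from $f(X_i)$ by $o(1)$, uniformly in $i$. If piecewise constant functions $u_n$ converge to $u$ in $L^2(\mu)$, then
\[
\frac1n\sum_i|u_{n,i}-f(X_i)|^2=\int m_n|u_n-f\circ T_n|^2\dd\mu\longrightarrow\int|u-f|^2\dd\mu .\qedhere
\]
\end{proof}

In the next two proofs, we treat the population and the empirical operators together. In the first case, we set $T_n(x)=x$ and $m_n=1$. In the second case, $T_n$ and $m_n$ are given by Lemma \ref{lem:partition}.

\begin{proof}[Proof of Theorem \ref{thm:profiles}(1) and Theorem \ref{thm:main}]
Choose $\delta$ such that $\eta(3\delta)>0$. Define
\begin{gather*}
k_n(x,y)=m_n(y)\,\eta\Big(\frac{|T_nx-T_ny|}h\Big),\qquad\hat q_n(x)=\int k_n(x,y)\dd\mu(y),\\
K_n(x,y)=\frac{m_n(x)k_n(x,y)}{\hat q_n(x)} .
\end{gather*}
We have $c\one_{|Z|<\delta}\leq k_n\leq Ce^{-|Z|}$. Hence $\hat q_n\asymp V_h$, and \eqref{eq:K} holds. In the population case, $E_n$ is the form \eqref{eq:population}. In the empirical case, if $u=u_i$ on $U_i$, then
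\[
E_n(u)=\frac1{nh^2}\sum_{i,k}\frac{\eta_{ik}}{q_i}|u_i-u_k|^2=\frac1n\sum_iu_i(\cL_nu)_i,\qquad\int m_nu^2\dd\mu=\frac1n\sum_iu_i^2 .
\]

Since $\eta$ is uniformly continuous, Lemmas \ref{lem:partition} and \ref{lem:marginals} give $\iint|k_n-\eta(|Z|)|\dd\nu_h\to0$. In particular, $\hat q_n/q_h\to1$ in measure. The functions $\sigma_h$ are bounded above and below, so $(\eta,I,\sigma)$ is a model. Its kernel is
\[
K_n^*=\frac\sigma{\sigma_h}\,\frac{\eta(|Z|)}{q_h}.
\]
A second application of Lemma \ref{lem:marginals}, to $V_h(K_n-K_n^*)$, shows that $K_n-K_n^*\to0$ in $L^1(\mu\otimes\mu)$. By Propositions \ref{prop:lower} and \ref{prop:upper}, $E_n$ Mosco converges to $\cE_{\sigma I}$. We conclude by Lemma \ref{lem:spectral}, with $\omega_n=m_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:balls}]
The measure $\mu$ satisfies \eqref{eq:D}, and it is comparable to the Hausdorff measure $\mathcal H^d$ on $\X$. By rectifiability, for almost every $x$, the image of $h^{-d}\mu$ under $y\mapsto Z$ converges vaguely to a positive multiple of the Lebesgue measure of a $d$-dimensional linear subspace \cite[Theorem 2.83]{AFP00}. In particular, $p$ is well defined, and it is bounded above and below. Let
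\[
K_n(x,y)=\frac{m_n(x)m_n(y)}{2h^d}\one_{\rho(T_nx,T_ny)<h},\qquad\omega_n(x)=2\int K_n(x,y)\dd\mu(y).
\]
If $\delta$ is small in terms of the bi-Lipschitz constant of $\rho$, then \eqref{eq:K} holds. The operators of Lemma \ref{lem:spectral} are then exactly $\Delta^h_{\rho,\mu}$ and $\Delta^h_{\rho,\mu_n}$.

Fix a small $\eps>0$. Choose a field $A'$ with finitely many values such that $|A'z|/|Az|$ lies between $(1+\eps)^{-1}$ and $1+\eps$ for $z\neq0$. Choose continuous nonincreasing profiles with
\[
\one_{[0,1-3\eps]}\leq\eta_-\leq\one_{[0,1-2\eps]},\qquad\one_{[0,1+2\eps]}\leq\eta_+\leq\one_{[0,1+3\eps]} .
\]
By the expansion of $\rho$ and Lemma \ref{lem:partition}, there are sets $B_n$ with $\mu(B_n)\to0$ such that
\begin{equation}\label{eq:sandwich}
\eta_-(|A'(x)Z|)\leq\one_{\rho(T_nx,T_ny)<h}\leq\eta_+(|A'(x)Z|)\qquad\text{for }x,y\notin B_n .
\end{equation}
Integrating in $y$, using Lemma \ref{lem:marginals} and letting $\eps\to0$, we find that $\omega_n\to p$ in measure.

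The functions $\Theta_\pm(t)$ differ from $(1-t^2)_+/2$ by $O(\eps)$. The mean of $(1-|z|^2)/2$ over the unit ball of $\R^d$ is $1/(d+2)$. Therefore, almost everywhere,
\[
a_\pm(x):=\lim_{h\to0}\frac1{2h^d}\int\Theta_\pm(|A'(x)Z|)\dd\mu(y)=(1+O(\eps))\frac{p(x)}{2(d+2)} .
\]
The model $(\eta_\pm,A',a_\pm)$ has matrix $G_\pm$ between $(1-C\eps)G$ and $(1+C\eps)G$. Its kernel is $\eta_\pm(|A'Z|)/(2h^d)$, up to a bounded factor which goes to $1$ in measure. By \eqref{eq:sandwich} and Lemma \ref{lem:marginals}, Proposition \ref{prop:lower} applies with $G_-$ and Proposition \ref{prop:upper} applies with $G_+$. We let $\eps\to0$, with a diagonal argument for the upper bound. Thus $E_n$ Mosco converges to $\cE_G$, and Lemma \ref{lem:spectral} concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:polyhedra}]
Realize $\X$ as a geometric simplicial complex in some $\R^D$. The length metric is then bi-Lipschitz equivalent to the Euclidean distance. For $x$ interior to a $d$-simplex, choose $A(x)$ such that $|A(x)z|^2=g_x(z',z')+|z''|^2$, where $z'$ and $z''$ are the tangential and normal parts of $z$. Theorem \ref{thm:balls} applies, and $p$ is constant. It remains to identify the limit form. Let $H$ be the space in the statement.

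Let $(u,\xi)\in\cG$. By continuity of traces, $u\in H$, and the tangential part of $\xi$ is the weak gradient of $u$ on each simplex. In particular, $\mu$ has discrete spectrum. Every normal field belongs to $\cN$. Indeed, let $e$ be normal to a $d$-simplex containing $x_0$, and let $\varphi$ be a smooth function whose support meets $\X$ only in the interior of this simplex. Then $\varphi(x)\,e\cdot(x-x_0)$ vanishes on $\X$, where its gradient is $\varphi e$. Hence
\[
\cE_G(u)=\frac p{2(d+2)}\int|\mathrm du|_g^2\dd\mu\qquad\text{for }u\in H^1(\mu),
\]
and $H^1(\mu)$ is closed in $H$. It contains the Lipschitz functions, by mollification and because $\cG$ is weakly closed.

We finally recall why Lipschitz functions are dense in $H$. By truncation, it suffices to approximate a bounded $u$. The $(d-2)$-skeleton has zero capacity: logarithmic cutoffs of the distance to it have vanishing energy. We may thus assume that $u$ vanishes near this skeleton. After a partition of unity, the only nontrivial case is that of a function supported near an interior point of a $(d-1)$-face. There, $\X$ is bi-Lipschitz equivalent to finitely many half-spaces glued along their boundary. Copy the restriction of $u$ to the first half-space onto all of them. This copy is approximated by mollification. The remainder has zero trace on each half-space, and is approximated by smooth functions supported in their interiors.
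\end{proof}

\appendix

\section{Non-Gaussian profiles}\label{sec:diamond}

We prove Theorem \ref{thm:profiles}(2). For $s\geq0$, define
\[
F(s)=\int_\R\eta\big(\sqrt{t^2+s^2}\big)\dd t,\qquad P(s)=\int_\R\Theta\big(\sqrt{t^2+s^2}\big)\dd t,\qquad\sigma_0=\frac{P(0)}{F(0)} .
\]
We have $P'(s)=-sF(s)$. If $P=\sigma_0F$ identically, then $P$ is Gaussian. A radial function on $\R^2$ is determined by its projection on a line, as one sees on its Fourier transform. In that case $\Theta$, and hence $\eta$, would be Gaussian. We may thus fix $s>0$ with $P(s)\neq\sigma_0F(s)$. We will build a measure which looks like one line at some scales, and like two parallel lines at others.

Let $\vartheta\in(0,1)$. For $j\geq1$, set
\[
\delta_j=2^{-j^2},\qquad s_j=\vartheta4^{-j}\delta_j/j,\qquad g_j(t)=\min\big(s_j,\ \vartheta4^{-j}\operatorname{dist}(t,\delta_j\mathbb Z)\big).
\]
Note that $g_{j+1}\leq g_j/4$. For $\epsilon\in\{-1,1\}^{\mathbb N}$, the function $w_\epsilon=\sum_j\epsilon_jg_j$ is $(\vartheta/3)$-Lipschitz. Let $\mu$ be the law of $(t,w_\epsilon(t))$, where $t$ is uniform on $[0,1]$ and the $\epsilon_j$ are independent uniform signs.

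\begin{lemma}
The measure $\mu$ satisfies \eqref{eq:D}, has discrete spectrum, and $\lambda_1(-\Delta_\mu)>0$.
\end{lemma}

\begin{proof}
Fix $x=(t,w_\epsilon(t))$. Let $\alpha(r)$ be the probability that $|w_{\epsilon'}(t)-w_\epsilon(t)|<r$ for random signs $\epsilon'$. If $\epsilon$ and $\epsilon'$ first differ at index $j$, this distance lies between $4g_j(t)/3$ and $8g_j(t)/3$. Letting $J(r)=\min\{j:g_j(t)<r\}$, we get
\[
\alpha(r)\leq2^{1-J(r)}\leq\alpha(3r),\qquad J(r/4)\leq J(r)+1 .
\]
Hence $\alpha(2r)\leq C\alpha(r)$, with an absolute constant. As the curves are $(1/3)$-Lipschitz, we have $r\alpha(r/2)/4\leq\mu(B(x,r))\leq2r\alpha(2r)$ for $r\leq1$. This proves \eqref{eq:D}.

For $f\in C^1$, let $U(t,\epsilon)=f(t,w_\epsilon(t))$. Then $\|U\|_2=\|f\|_{L^2(\mu)}$ and $\|\partial_tU\|_2\leq2\|\nabla f\|_{L^2(\mu)}$. Let $U_j$ be the average of $U$ over $(\epsilon_i)_{i\geq j}$. All the $g_i$ with $i\geq j$ vanish on $\delta_j\mathbb Z$, and therefore so does $U-U_j$. Thus,
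\[
\|U-U_j\|_2\leq\delta_j\|\partial_tU\|_2 .
\]
If $f$ and $\nabla f$ are bounded in $L^2(\mu)$, then $U_j$ is bounded in a finite product of copies of $H^1(0,1)$. Compactness follows from Rellich's theorem. The case $j=1$, together with the Poincar\'e inequality on $[0,1]$, gives $\lambda_1(-\Delta_\mu)>0$.
\end{proof}

Let $h_j=2s_j/s$. The functions $g_1,\dots,g_j$ have $O(1/\delta_j)$ break points, and $jh_j=o(\delta_j)$. Hence, for $t$ outside a set of measure $o(1)$, the interval of radius $jh_j$ around $t$ lies in $[0,1]$, all these functions are affine on it, and $g_{j-1}=s_{j-1}$ and $g_j=s_j$ on it.

Consider the curves above this interval. Those whose signs differ from $\epsilon$ before index $j$ are at vertical distance at least $s_{j-1}\gg jh_j$ from $w_\epsilon$. The others lie within $O(s_{j+1})=o(h_j)$ of two parallel lines, which receive equal masses. One of these lines passes within $o(h_j)$ of $x$. Their vertical distance is $sh_j$, and their slope converges to $\kappa=\sum_i\epsilon_ig_i'(t)$. Since the tails are negligible by Lemma \ref{lem:marginals}, we obtain that, in measure,
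\[
\sigma_{h_j}\longrightarrow\sigma=\frac{P(0)+P(s')}{F(0)+F(s')},\qquad s'=\frac s{\sqrt{1+\kappa^2}} .
\]
At the scales $h_j'=\sqrt{s_js_{j+1}}$, we have $s_{j+1}\ll h_j'$ and $jh_j'\ll s_j$. The same argument then produces a single line, so that $\sigma_{h'_j}\to\sigma_0$.

As $|\kappa|\leq\vartheta$, we may choose $\vartheta$ so small that, for some $c>0$, either $\sigma\geq(1+c)\sigma_0$ everywhere or $\sigma\leq(1-c)\sigma_0$ everywhere. The same inequality holds between $\cE_{\sigma I}$ and $\cE_{\sigma_0I}$, and between their eigenvalues, which are positive for $\ell\geq1$. By Theorem \ref{thm:profiles}(1), $\lambda_\ell(L_h)$ has different limits along $(h_j)$ and $(h_j')$. \qed

\section{A counterexample without doubling}\label{sec:valley}

We prove Theorem \ref{thm:profiles}(3). For $j\geq j_0$, with $j_0$ large, set
\[
R_j=j^4,\qquad h_j=\sqrt{R_j}\,e^{-3R_j^2/2},\qquad x_j=\tfrac12+2^{-j}.
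\]
Let $\mu$ have density proportional to $p$ on $[0,1]$, where
\[
p(x_j+h_jz)=\exp\big(-\tfrac32R_j(R_j-|z|)\big)\qquad\text{for }|z|\leq R_j,
\]
and $p=1$ outside these valleys. The $j$th valley contributes at most $2R_j^{-1/2}$ to $\int1/p$, so $1/p$ is integrable. By the Cauchy--Schwarz inequality, $C^1$ functions of bounded energy are equicontinuous, and $(\operatorname{osc}f)^2\leq C\int|f'|^2\dd\mu$. Hence $\mu$ has discrete spectrum and $\lambda_1(-\Delta_\mu)>0$.

Write $R=R_j$ and $h=h_j$. The function $u_j=\one_{(x_j,1]}$ has variance bounded below. Its energy \eqref{eq:population} is $h^{-2}\int\pi\dd\mu$, where $\pi(x)$ is the fraction of $q_h(x)$ that comes from the other side of $x_j$. It suffices to show that this energy goes to zero.

If $|x-x_j|\geq\sqrt h$, then $\pi(x)\leq Ce^{-1/(2h)}/V_h(x)$. Splitting $[0,1]$ into intervals of length at most $h/2$ shows that $\int V_h^{-1}\dd\mu\leq C/h$. These points are therefore negligible.

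The two sides of $x_j$ are treated in the same way, so let $x=x_j+hz$ with $0\leq z\leq h^{-1/2}$. For $\beta\in[0,3/2]$ and $w\geq0$, we have $p(x_j-hw)\leq e^{-\beta R(R-w)}$. The part of $q_h(x)$ coming from the left of $x_j$ is thus at most
\[
Ch\int_\R e^{-(z+w)^2/2-\beta R(R-w)}\dd w=C'h\exp\big(-\beta R(R+z)+\beta^2R^2/2\big).
\]
We choose $\beta=\min(1+z/R,3/2)$. The exponent is $-(R+z)^2/2$ if $z\leq R/2$, and $-3R^2/8-3Rz/2$ otherwise. On the other hand, $p=1$ on the interval of length $h/R$ starting at $x_j+h\max(z,R)$. This gives
\[
q_h(x)\geq chR^{-1}e^{-(R-z)_+^2/2}.
\]
Combining these bounds in each of the ranges $z\leq R/2$, $R/2\leq z\leq R$ and $z\geq R$, we obtain
\[
p(x)\pi(x)\leq CR\exp\big(-\tfrac32R^2-\tfrac14Rz\big).
\]
After integration in $x$, the energy of $u_j$ is at most $Ch^{-1}e^{-3R^2/2}+o(1)=CR^{-1/2}+o(1)$. By the min-max principle, $\lambda_1(L_{h_j})\to0$. \qed

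\end{document}
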